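\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ford}{f^{\mathrm{ord}}_4}

\title{Lower bounds for L-shaped point set embeddings of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{L-shaped} embedding of a tree, the vertices are placed on distinct points of a given set, and the edges are non-crossing paths made of one horizontal and one vertical segment.
Let $f_4(n)$ be the number of points that guarantees such an embedding for all $n$-vertex trees of maximum degree~4.
M\"utze and Scheucher showed that $f_4(n)\ge n+1$ for seven values of $n\le 20$, and they left open whether this holds infinitely often.
We prove that $f_4(n)>\frac{28}{27}n-96$ for all~$n$, so linearly many additional points can be necessary.
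For \emph{ordered} trees, where the previous lower bound was also $n+1$, we show that the required number of points is $\Theta(n^2)$, already for caterpillars.
Finally, we disprove the conjecture of M\"utze and Scheucher that their infinite family of ordered examples stays non-embeddable when the order is dropped.
\end{abstract}

\section{Introduction}

Let $S$ be a finite set of points in the plane with pairwise distinct $x$-coordinates and pairwise distinct $y$-coordinates; we consider no other point sets.
An \emph{L-shaped embedding} of a tree in~$S$ places the vertices on distinct points of~$S$ and draws each edge as one horizontal and one vertical segment, so that edges meet only in common end vertices.
For $d\in\{3,4\}$, we write $f_d(n)$ for the least~$N$ such that all $n$-vertex trees with degrees at most~$d$ have an L-shaped embedding in all sets of $N$ points.

Di Giacomo et al.~\cite{DFFGK} proved that $f_4(n)\le (n-1)^2+1$.
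The exponent was lowered to $\log_2 3$ by Aichholzer, Hackl, and Scheucher~\cite{AHS}, and the best known upper bounds are $f_3(n)=O(n^{1.22})$ and $f_4(n)=O(n^{1.55})$, due to Biedl et al.~\cite{BCDJL}.
Much less is known in the other direction.
M\"utze and Scheucher~\cite{MS} found the first trees that need more points than they have vertices, showing that $f_4(n)\ge n+1$ for $n\in\{13,14,16,17,18,19,20\}$.
To our knowledge, nothing beyond $f_4(n)\ge n$ has been proved for larger~$n$.

An \emph{ordered} tree comes with a cyclic order of the edges at each vertex, which the embedding has to respect.
Let $\ford(n)$ be the analogue of~$f_4(n)$ for ordered trees.
After a first example with 14 vertices in~\cite{BCDJL}, M\"utze and Scheucher~\cite{MS} showed that $\ford(n)\ge n+1$ for infinitely many~$n$.

\subsection{Our results}

Our lower bounds use the following point sets from~\cite{MS}.

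\begin{definition}[Staircase]
The \emph{$(a_1,\ldots,a_k)$-staircase} is the union of $k$ point sets, called \emph{boxes}.
Box number~$i$ is an increasing sequence of $a_i$ points, and it lies entirely above and to the left of box number~$i+1$.
\end{definition}

We define a tree~$T_{r,h}$ as follows.
Start with a path on $r\ge 1$ vertices, which have \emph{level}~$h$.
For $i=h-1,\ldots,0$, attach new vertices of level~$i$ to each vertex of level~$i+1$, their \emph{parent}, until it has degree~4.
Thus the vertices of level~0 are leaves, and all others have degree~4.

\begin{theorem}
\label{thm:main}
For every $r\ge 1$, the tree~$T_{r,4}$, which has $81r+80$ vertices, has no L-shaped embedding in the $(3,\ldots,3)$-staircase with $84r+69$ points.
Consequently, for all~$n$,
\[ f_4(n)>\tfrac{28}{27}\,n-96. \]
\end{theorem}

In particular, $f_4(n)>n$ for every $n\ge 2592$.
This solves the first open problem in~\cite{MS}, which is to find an infinite family of non-embeddable unordered trees.

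For ordered trees we determine the order of growth.
Recall that a \emph{caterpillar} is a tree whose non-leaf vertices form a path.

\begin{theorem}
\label{thm:ord}
For every $n\ge 14$ we have
\[ \tfrac{1}{144}(n-7)^2<\ford(n)\le (n-1)^2+1, \]
and the lower bound holds already for ordered caterpillars.
\end{theorem}

The new part of Theorem~\ref{thm:ord} is the lower bound.
The upper bound follows the approach of Di Giacomo et al.~\cite{DFFGK} for unordered trees.
Since $f_4(n)=O(n^{1.55})$, prescribing the cyclic orders increases the required number of points by a polynomial factor.

The infinite family in~\cite{MS} consists of an ordered version~$T_r^*$ of~$T_{r,2}$, for even $r\ge 10$, together with the $(2,\ldots,2)$-staircase with $9r+8$ points.
M\"utze and Scheucher conjectured that these instances are also non-embeddable without the order.
We show that none of them is.

\begin{theorem}
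\label{thm:conj}
For every even $r\ge 6$, the unordered tree~$T_{r,2}$, which has $9r+8$ vertices, has an L-shaped embedding in the $(2,\ldots,2)$-staircase with $9r+8$ points.
\end{theorem}

\subsection{Related work}

A \emph{top-view} caterpillar is an ordered caterpillar with degrees~1 and~4 in which each inner vertex of the central path has one leaf on either side of the path.
For these trees $O(n\log n)$ points suffice~\cite{BCDJL}, and even $\frac{25}{3}(n+4)$ points do~\cite{roller}.
The $O(n\log n)$ bound is quoted in~\cite{MS} for all ordered caterpillars, but it is proved in~\cite{BCDJL} only in the top-view case, and by Theorem~\ref{thm:ord} it does not hold in general.

If edges may be arbitrary shortest paths in the grid spanned by the points, then $11n/8$ points are enough for every unordered tree of maximum degree~4~\cite{BBHL}.

\subsection{Outline of this paper}

Section~\ref{sec:key} collects the geometric facts that we need about staircases.
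Theorems~\ref{thm:main}, \ref{thm:ord}, and~\ref{thm:conj} are proved in Sections~\ref{sec:main}, \ref{sec:ord}, and~\ref{sec:conj}, without computer assistance.
Section~\ref{sec:open} lists some remaining questions.

\section{Key lemmas}
\label{sec:key}

Fix an L-shaped embedding of a tree in a staircase, and identify the vertices with their points.
The words \emph{before} and \emph{after} refer to the order of the boxes from top-left to bottom-right, and they are always meant strictly.

A vertex of degree~4 has a \emph{top}, a \emph{left}, a \emph{right}, and a \emph{bottom} edge, named after the direction in which the edge leaves the vertex.
The right and bottom edges are its \emph{forward} edges, and they cannot end in an earlier box.
The top and left edges are its \emph{backward} edges, and they cannot end in a later box.

An edge between two different boxes is \emph{upper} if it leaves its earlier end to the right and enters its later end from the top.
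Otherwise it leaves its earlier end at the bottom and enters its later end from the left, and we call it \emph{lower}.
As for book embeddings, we refer to these two classes of edges as \emph{pages}.
Two edges \emph{interleave} if one joins boxes number $i$ and~$j$ and the other joins boxes number $i'$ and~$j'$, where $i<i'<j<j'$.

If all boxes have the same size, then the two diagonal reflections are symmetries of the staircase.
One reverses the order of the boxes and preserves the pages, and the other preserves the order and exchanges the pages.

The first lemma restates the argument that M\"utze and Scheucher~\cite{MS} use for boxes of size~2.

\begin{lemma}
\label{lem:corner}
Let $u$ and~$v$ be vertices of degree~4, and let $c\notin\{u,v\}$ be a corner of the axis-parallel rectangle that they span.
The edges that leave $u$ and~$v$ in the direction of~$c$ either coincide, or one of them bends before reaching~$c$.
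The second alternative holds for at least one of the two choices of~$c$.
In particular, $u$ and~$v$ are not consecutive points of a box.
\end{lemma}

\begin{proof}
If both edges reach~$c$, then they coincide by planarity.
This cannot happen at both corners, as the tree has at most one edge~$uv$.
An edge that bends before reaching~$c$ ends at a point that lies strictly between $u$ and~$v$ in one coordinate, and for consecutive points of a box there is no such point.
\end{proof}

\begin{lemma}
\label{lem:block}
\leavevmode
\begin{enumerate}
\item[(a)] Interleaving edges are on different pages.
\item[(b)] Let $v$ be a vertex of degree~4 in a box~$B'$ such that both backward edges of~$v$ leave~$B'$, and suppose that the one on page~$\pi$ ends in the box~$B$.
Then no edge on page~$\pi$ joins a box strictly between $B$ and~$B'$ to~$B'$ or to a box after~$B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
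We consider upper edges, the lower ones being analogous.
If two upper edges interleave, then the vertical segment of the one that starts earlier crosses the horizontal segment of the other.
This proves~(a).

For~(b), let $q$ be the later end of such an upper edge~$e$.
We have $q\ne v$, since the top edge of~$v$ ends in~$B$.
If $q$ is to the right of~$v$, then the horizontal segment of~$e$ crosses the top edge of~$v$.
Otherwise $q$ lies in~$B'$, below and to the left of~$v$, and the vertical segment of~$e$ crosses the left edge of~$v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

The numbers of vertices of~$T_{r,4}$ of levels $4,3,2,1,0$ are
\[ r,\qquad 2r+2,\qquad 6r+6,\qquad 18r+18,\qquad 54r+54, \]
so $27r+26$ vertices have degree~4.
We fix an L-shaped embedding of~$T_{r,4}$ in a $(3,\ldots,3)$-staircase with $k$ boxes, and we show that $k\ge 28r+24$.
To this end, we compare the number of boxes that contain two vertices of degree~4 with the number of boxes that contain none.

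\subsection{Walls}

\begin{lemma}
\label{lem:double}
If a box contains more than one vertex of degree~4, then its lowest and highest point are, in some order, a vertex~$Y$ of level~1 and the parent of~$Y$, and its middle point is a leaf adjacent to~$Y$.
Of the other two leaves adjacent to~$Y$, one lies before and one after the box, and their edges are on the same page.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:corner}, the vertices of degree~4 in the box are exactly its lowest point~$u$ and its highest point~$v$.
At one corner, an edge of $u$ or~$v$ bends early, so it ends at the middle point, which is thus a leaf.
A leaf has only one edge, so at the other corner we find the edge~$uv$; see Figure~\ref{fig}.
The neighbor $Y\in\{u,v\}$ of the leaf has level~1, and its only neighbor of degree~4 is its parent.
The remaining edges of~$Y$ are its left and bottom edge if $Y=u$, and its top and right edge if $Y=v$.
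They leave the box as claimed.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[dashed,gray] (-0.7,-0.7) rectangle (2.7,2.7);
\draw[thick] (0,-1.3)--(0,2)--(3.3,2);
\draw[thick] (-1.3,0)--(3.3,0);
\draw[thick] (2,3.3)--(2,1)--(1,1);
\foreach \i in {0,1,2} \fill (\i,\i) circle (3pt);
\node[above right] at (2,2) {$Y$};
\begin{scope}[shift={(8,-0.5)}]
\draw[dashed,gray] (-0.9,-0.5) rectangle (4.4,3.3);
\draw[thick] (0,3.8)--(0,0)--(3,0)--(3,3)--(1,3)--(1,1)--(2,1)--(2,2);
\foreach \i in {0,1,2,3} \fill (\i,\i) circle (3pt);
\node[left] at (0,0) {$u_i$};
\node[right] at (3,2.9) {$u_{i+1}$};
\node[below] at (1,1) {$u_{i+2}$};
\end{scope}
\end{tikzpicture}
\caption{A box as in Lemma~\ref{lem:double} (left), and the trapped path in Section~\ref{sec:ord} (right).}
\label{fig}
\end{figure}

A box is \emph{bare} if it contains no vertex of degree~4, and it is a \emph{wall} if it contains a vertex of level at least~2.
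By Lemma~\ref{lem:double}, a wall contains exactly one such vertex, whose level we call the level of the wall.
The boxes described in Lemma~\ref{lem:double} are \emph{double walls}, and they have level~2.
Every other box that is not bare contains exactly one vertex of degree~4.

\begin{lemma}
\label{lem:between}
Let $i\in\{2,3\}$.
Between any two walls of level greater than~$i$ there is a wall of level~$i$.
\end{lemma}

\begin{proof}
Otherwise there are two vertices $u$ and~$v$ of level greater than~$i$ with no wall of level at least~$i$ between their boxes.
All neighbors of $u$ and~$v$ have level at least~$i$, and distinct vertices of level at least~$i$ lie in distinct walls.
Hence no neighbor lies strictly between $u$ and~$v$ in either coordinate, contrary to Lemma~\ref{lem:corner}.
\end{proof}

\subsection{Tight runs}

A \emph{run} is the possibly empty sequence of boxes strictly between two consecutive walls.
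It is \emph{tight} if none of its boxes is bare.
We call a box \emph{closed} if every leaf in it has its neighbor in the same box.
Note that double walls are closed.

\begin{lemma}
\label{lem:tight}
Every tight run has the following properties.
\begin{enumerate}
\item[(a)] The two walls next to it have level~2.
\item[(b)] All its boxes are closed.
\item[(c)] It contains a vertex adjacent to a leaf after the run, and a vertex adjacent to a leaf before the run.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_1,\ldots,B_m$ be the boxes of the run, where $m\ge 0$, and let $B_0$ and~$B_{m+1}$ be the walls next to it.
For $1\le i\le m$, the box~$B_i$ contains exactly one vertex~$Y_i$ of degree~4, and $Y_i$ has level~1.
For $0\le i\le m$, we refer to the pair $B_i,B_{i+1}$ as \emph{gap}~$i$.
A \emph{link} at this gap is an edge from a vertex of degree~4 in~$B_i$ to a vertex of degree~4 in~$B_{i+1}$.

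We select two edges for each gap~$i$.
Let $u$ and~$v$ be the highest vertices of degree~4 in $B_i$ and~$B_{i+1}$, respectively, and apply Lemma~\ref{lem:corner} to the right edge of~$u$ and the top edge of~$v$.
If they coincide, we select this edge, and otherwise we select one of them that bends before the corner.
The second edge is selected in the same way from the bottom edge of the lowest vertex of degree~4 in~$B_i$ and the left edge of the lowest vertex of degree~4 in~$B_{i+1}$.

An edge selected for gap~$i$ has both ends in $B_i\cup B_{i+1}$.
If it stays within one box, then by the choice of the highest or lowest vertex it ends at a leaf.
This box is not a wall: in a double wall the four edges considered leave the box, and in any other wall the vertex of degree~4 is adjacent to no leaf.
So the edge is a forward edge of~$Y_i$ or a backward edge of~$Y_{i+1}$, and its direction at this vertex tells in which step it was selected.
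For an edge between two boxes, the step is determined by the boxes and the page.
Therefore the $2m+2$ selected edges are distinct.

We claim the following.
\begin{itemize}
\item[$(*)$] If an edge selected for gap~$i$ joins two boxes and ends at a leaf in the box~$B$, then $B$ is not a wall, and $B$ contains a second leaf whose edge cannot be selected for any other gap.
\end{itemize}
By symmetry, assume that the selected edge is the right edge of~$u$, so that $B=B_{i+1}$.
As $B$ is not closed, it is not a double wall, and $v$ is its only vertex of degree~4.
The leaf lies below and to the left of~$v$, so the vertical segment of the selected edge passes on the left of~$v$.
This forces the left edge of~$v$ to end within~$B$, at a second leaf.
Hence $v$ has level~1, and $(*)$ follows.

Consequently, each selected edge is a link or ends at one of the at most $2m$ leaves in the run.
There is at most one link per gap, because two vertices of degree~4 in a common box are adjacent and the tree has no cycle.
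Moreover, vertices of level~1 are pairwise non-adjacent, so links occur only at the gaps $0$ and~$m$.
Since $2m+2$ edges were selected, all these bounds are attained.
That is, $m\ge 1$, a link is selected for each of the gaps $0$ and~$m$, and every box of the run contains two leaves, both with selected edges.
The two links join $Y_1$ and~$Y_m$ to their parents, which proves~(a).

Say that a leaf \emph{belongs} to the gap for which its edge was selected.
One leaf belongs to gap~$0$, and it lies in~$B_1$.
The other leaf in~$B_1$ must then belong to gap~1.
Two leaves belong to each of the gaps $1,\ldots,m-1$, so by induction each~$B_i$, $1\le i\le m$, contains one leaf belonging to gap~$i-1$ and one belonging to gap~$i$.
This rules out the situation in~$(*)$, and (b) follows.

Finally, the parent of~$Y_1$ lies in~$B_0$, so both forward edges of~$Y_1$ end at leaves.
Only one of these leaves lies in~$B_1$, as the leaf belonging to gap~0 is attached by a backward edge of~$Y_1$.
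By~(b), the other one lies after the run.
The symmetric argument for~$Y_m$ completes the proof of~(c).
\end{proof}

The edges provided by Lemma~\ref{lem:tight}(c) restrict how tight runs and double walls can be combined.

\begin{lemma}
\label{lem:three}
No double wall has a tight run on both sides.
\end{lemma}

\begin{proof}
Suppose that a tight run~$R$, a double wall~$D$, and a tight run~$R'$ follow each other.
All their boxes are closed.
By Lemmas~\ref{lem:double} and~\ref{lem:tight}, there are thus edges $e$ from~$R$ and $f$ from~$D$ to leaves after~$R'$, and edges $e'$ from~$R'$ and $f'$ from~$D$ to leaves before~$R$, where $f$ and~$f'$ are on the same page.
However, any two consecutive edges in the list $f,e',e,f'$ interleave.
By Lemma~\ref{lem:block}(a), $f$ and~$f'$ are on different pages, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:four}
Let $D_1,D_2,W$ be three consecutive walls, in this or the reverse order.
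Suppose that $D_1$ and~$D_2$ are double walls, that the run~$R$ between them is tight, and that $W$ has level~4.
Then the run~$R'$ between $D_2$ and~$W$ contains at least two bare boxes.
\end{lemma}

\begin{proof}
By symmetry, let the order be $D_1,R,D_2,R',W$.
The run~$R'$ is not tight by Lemma~\ref{lem:tight}(a), so assume that it has exactly one bare box.
The neighbors of the vertex of level~4 in~$W$ have level at least~3, so both its backward edges end before~$D_1$.
By Lemma~\ref{lem:block}(b),
\begin{equation}
\label{eq:shield}
\text{no edge leads from $D_1$, $R$, $D_2$, or~$R'$ to~$W$ or to a box after~$W$.}
\end{equation}

We first determine the pages of some edges.
Let $v$ be the vertex of level~2 in~$D_2$.
By~\eqref{eq:shield}, its parent lies before~$D_1$, and by symmetry we may assume that the edge between them is lower.
Lemmas~\ref{lem:double} and~\ref{lem:tight}(c) give three leaves $\ell_1,\ell_2,\ell_3$ that are attached to vertices in $D_1$, $R$, $D_2$ and lie after $D_1$, $R$, $D_2$, respectively.
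Since $D_2$ and the boxes of~$R$ are closed, \eqref{eq:shield} shows that all three lie in~$R'$.
The edges to $\ell_1$ and~$\ell_2$ interleave with the edge from~$v$ to its parent, so they are upper.

The vertex of level~1 in~$D_2$ is also adjacent to a leaf before~$D_2$.
As $D_1$ and the boxes of~$R$ are closed, this leaf lies before~$D_1$.
Its edge interleaves with the edge to~$\ell_1$, so it is lower.
By Lemma~\ref{lem:double}, the edge to~$\ell_3$ is lower as well.
Thus the vertex of level~1 is the lowest point of~$D_2$, and $v$ is the highest.
The right edge of~$v$ is therefore an upper edge, and it leads to a vertex~$Y$ of level~1, which lies in~$R'$ by~\eqref{eq:shield}.

Next we count the vertices in~$R'$.
If $R'$ contains $m$ vertices of level~1, then it has $m+1$ boxes and $3m+3$ points.
By~\eqref{eq:shield}, each of these $m$ vertices has its parent before~$R'$, and its two forward edges end at leaves in~$R'$.
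Together with $\ell_1,\ell_2,\ell_3$, this accounts for all points of~$R'$.
So the leaf at the end of the left edge of~$Y$ is not in~$R'$, and as $D_2$ is closed, it lies before~$D_2$.
In particular, Lemma~\ref{lem:block}(b) applies to~$Y$.

Let $I$ consist of the boxes strictly between~$D_2$ and the box of~$Y$.
By Lemma~\ref{lem:block}(b) for the lower page, $\ell_3$ lies in~$I$.
Neither $\ell_1$ nor~$\ell_2$ lies in~$I$, as its edge would interleave with the upper edge~$vY$.
If a vertex of level~1 lies in~$I$, then so do the leaves at its two forward edges, again by Lemma~\ref{lem:block}(b).
If it lies after~$I$, then so do these two leaves.
Hence the number of vertices in~$I$ is congruent to~1 modulo~3.
This is impossible, since every point of~$I$ is a vertex and every box has three points.
\end{proof}

\subsection{Counting the boxes}

Let $b$ be the number of bare boxes and $d$ the number of double walls.
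Counting the vertices of degree~4 gives
\begin{equation}
\label{eq:k}
k=27r+26+b-d.
\end{equation}
Cut the sequence of walls at every run that is not tight, and call the pieces \emph{groups}.
By Lemma~\ref{lem:tight}(a), each of the $3r+2$ walls of level at least~3 forms a group by itself.
We call the remaining groups \emph{low}, and we let $g$ be their number.
They partition the $6r+6$ walls of level~2.
Exactly $3r+1+g$ runs are not tight, so if $t$ runs contain at least two bare boxes, then
\begin{equation}
\label{eq:b}
b\ge 3r+1+g+t.
\end{equation}

Consider a low group with $j$ walls, of which $j'$ are double.
By Lemma~\ref{lem:three}, only its first and last wall can be double, so $j'\le\min\{j,2\}$.
Therefore $2j'\le j+2$, with equality only if $j=j'=2$, in which case we call the group \emph{perfect}.
Let $s$ be the number of low groups that are not perfect.
Summing over all low groups yields
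\begin{equation}
\label{eq:d}
2d\le 6r+6+2g-s.
\end{equation}

A vertex of level~4 has neighbors in earlier and in later walls.
By Lemma~\ref{lem:between} with $i=2$, the groups directly before and directly after its wall are low.
By Lemma~\ref{lem:between} with $i=3$, no low group is next to two walls of level~4, so we obtain $2r$ distinct low groups in this way.
Whenever one of them is perfect, the run that separates it from the wall of level~4 has at least two bare boxes, by Lemma~\ref{lem:four}.
Thus $s+t\ge 2r$, and \eqref{eq:b} and~\eqref{eq:d} give
\[ b-d\ \ge\ t+\tfrac{s}{2}-2\ \ge\ r-2. \]
By~\eqref{eq:k} we have $k\ge 28r+24$.
So there is no embedding in the staircase with $28r+23$ boxes, which has $84r+69$ points.

It remains to deduce the bound on~$f_4(n)$.
For $n\le 160$ it follows from $f_4(n)\ge n$.
For $n\ge 161$, let $r=\lfloor (n-80)/81\rfloor\ge (n-160)/81$, and extend~$T_{r,4}$ to an $n$-vertex tree by attaching a path to a leaf.
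This shows that $f_4(n)\ge 84r+70>\frac{28}{27}n-96$, and Theorem~\ref{thm:main} is proved.

\section{Proof of Theorem~\ref{thm:ord}}
\label{sec:ord}

\subsection{The lower bound}

For $k\ge 2$, take a directed path $v_0,v_1,\ldots,v_{2k+1}$.
Attach two leaves on the right side of the path to each of $v_1,\ldots,v_k$, and two leaves on the left side to each of $v_{k+1},\ldots,v_{2k}$.
This is an ordered caterpillar~$C_k$ with $6k+2$ vertices.

\begin{lemma}
\label{lem:cat}
If $C_k$ has an order-preserving L-shaped embedding in a staircase with $a$ boxes of $b$ points each, then $k\le a+b-1$.
\end{lemma}

\begin{proof}
At each of $v_1,\ldots,v_{2k}$, the two path edges are consecutive among the four edges, so they are perpendicular there.
Hence either all edges of the directed path start horizontally, or all start vertically.
After a diagonal reflection, if necessary, they all start horizontally and end vertically.
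Before and after such a reflection, the path turns left at all vertices of one of the halves $v_1,\ldots,v_k$ and $v_{k+1},\ldots,v_{2k}$.
Denote this half by $u_1,\ldots,u_k$.
At each~$u_i$, the path either arrives by the top edge and leaves by the right edge, or it arrives by the bottom edge and leaves by the left edge.

Suppose that $u_{i-1}$ and~$u_i$ lie in different boxes, where $1<i<k$.
We claim that either $u_iu_{i+1}$ changes the box again in the same direction, or all of $u_i,\ldots,u_k$ lie in one box.
Rotating by $180^\circ$ if necessary, we may assume that the box~$B$ of~$u_i$ comes after the box of~$u_{i-1}$.
Then the path arrives at~$u_i$ by the top edge and leaves by the right edge, so $u_{i+1}$ lies after~$B$ or in~$B$.
In the second case, we prove the following for $j=i,\ldots,k-1$ by induction; see Figure~\ref{fig}.
\begin{quote}
Both $u_j$ and~$u_{j+1}$ lie in~$B$, and the vertical segment of $u_{j-1}u_j$ crosses the horizontal line through~$u_{j+1}$.
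\end{quote}
For $j=i$ this holds because $u_{i+1}$ is higher than~$u_i$ and the vertical segment comes from above~$B$.
Suppose that it holds for some $j\le k-2$.
If $u_{j+1}$ is above and to the right of~$u_j$, then the path arrives at~$u_{j+1}$ from below and leaves to the left.
Otherwise it arrives from above and leaves to the right.
In both cases it heads for the vertical segment of~$u_{j-1}u_j$, and it has to bend before reaching it.
So $u_{j+2}$ lies strictly between $u_j$ and~$u_{j+1}$ in the $x$-coordinate.
It is therefore a point of~$B$, and it also lies between them in the $y$-coordinate.
This is the statement for~$j+1$, and the claim follows.

By the claim, the path $u_1,\ldots,u_k$ visits boxes in monotone order, and it has only one vertex in each visited box other than the first and the last.
By Lemma~\ref{lem:corner}, a box contains at most $\lceil b/2\rceil$ vertices of degree~4.
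So $k\le\lceil b/2\rceil$ if only one box is visited, and $k\le a-2+2\lceil b/2\rceil$ otherwise.
Both bounds are at most $a+b-1$.
\end{proof}

Taking $a=\lfloor k/2\rfloor$ and $b=\lceil k/2\rceil$, we obtain a set of $\lfloor k^2/4\rfloor$ points in which $C_k$ cannot be embedded.
For $n\ge 14$, let $k=\lfloor (n-2)/6\rfloor\ge (n-7)/6$, and extend~$C_k$ to an $n$-vertex caterpillar by prolonging the path at~$v_0$.
This gives $\ford(n)\ge\lfloor k^2/4\rfloor+1>(n-7)^2/144$.

\subsection{The upper bound}

By the Erd\H{o}s--Szekeres theorem~\cite{ES}, any $(n-1)^2+1$ points contain a monotone sequence of $n$ points.
Rotations preserve cyclic orders, so we may assume that the sequence is decreasing.
As in~\cite{DFFGK}, we embed the tree in this sequence.

Root the tree at a leaf, and give the root an extra half-edge in place of an edge to a parent.
We show by induction that each rooted subtree has an order-preserving embedding in any decreasing sequence of its own size, with the edge to the parent drawn as a ray in any prescribed axis direction.
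Assign distinct further directions to the children of the root of the subtree, in accordance with the cyclic order.
Split the sequence into consecutive intervals for the subtree of the top child, the subtree of the left child, the root, the subtree of the right child, and the subtree of the bottom child, in this order, omitting absent children.
Embed these four subtrees with rays pointing right, down, up, and left, respectively.
Each of these rays meets the corresponding ray from the root, and cutting both at this point gives an L-shaped edge.
By the order of the intervals, these edges and the prescribed ray from the root cross neither each other nor the subtrees.
This finishes the proof of Theorem~\ref{thm:ord}.

\section{Proof of Theorem~\ref{thm:conj}}
\label{sec:conj}

Write $r=2k+4$ with $k\ge 1$, and name the vertices of level~2 of~$T_{r,2}$ along their path
\[ X_k,\ldots,X_1,X_0,\ P,\ Q,\ Z_{k+1},Z_k,\ldots,Z_1. \]
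We draw $PX_0$, $Z_{k+1}Q$, and all $X_{i-1}X_i$ as upper edges, and $PQ$ and all $Z_iZ_{i+1}$ as lower edges.
For a vertex~$V$ of level~2, we write $V^\uparrow,V^\leftarrow,V^\rightarrow,V^\downarrow$ for the vertex of level~1, if any, that is attached by the top, left, right, or bottom edge of~$V$.

Each box receives either a vertex of degree~4 and a leaf, in which case we denote it by the former, or two leaves, in which case we denote it by~$\circ$.
The sequence of boxes is $F\,M_1\,N_1\,M_2\cdots N_{k-1}\,M_k\,G$, where
\begin{align*}
F&=[\circ\,P^\uparrow]\ \ [\circ\,P^\leftarrow]\ \ P\ \ [\circ\,X_0^\leftarrow]\ \ X_0\ \ [X_0^\downarrow\,\circ]\ \ Z_1^\uparrow\ \ [\circ\,Z_1^\leftarrow],\\
M_i&=Z_i\ \ Z_i^\rightarrow\ \ {\circ}\ \ X_i^\leftarrow\ \ X_i,\\
N_i&=[X_i^\downarrow\,\circ]\ \ [\circ\,Z_{i+1}^\uparrow],\\
G&=[X_k^\rightarrow\,\circ]\ \ X_k^\downarrow\ \ [\circ\,Z_{k+1}^\uparrow]\ \ Z_{k+1}\ \ [Z_{k+1}^\downarrow\,\circ]\ \ Q\ \ [Q^\rightarrow\,\circ]\ \ [Q^\downarrow\,\circ].
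\end{align*}
In a bracket $[Y\,\circ]$, the box~$\circ$ receives the leaves at the two forward edges of~$Y$, and in a bracket $[\circ\,Y]$ it receives those at the two backward edges.
In both cases the third leaf of~$Y$ lies in the box of~$Y$.
For the vertices of level~1 outside the brackets, the following table shows where each edge ends, for $1\le i\le k$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccc}
 & top edge & left edge & right edge & bottom edge\\ \hline
$Z_i^\rightarrow$ & parent & own box & $\circ$ in $M_i$ & box of $X_i$\\
$X_i^\leftarrow$ & box of $Z_i$ & $\circ$ in $M_i$ & own box & parent\\
$Z_1^\uparrow$ & own box & box of $X_0$ & parent & box of $Z_{k+1}$\\
$X_k^\downarrow$ & box of $P$ & parent & box of $Q$ & own box
\end{tabular}
\end{center}

A leaf attached by the top or right edge of its parent takes the higher point of its box, and any other leaf takes the lower point.
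Every box~$\circ$ receives one leaf of each kind, and every other box receives exactly one leaf.
So the vertices are in bijection with the points.

A crossing inside a box would need an edge leaving the lower point upwards or to the right, and a different edge leaving the higher point to the left or downwards.
The placement of the leaves excludes this.
Outside the boxes, upper and lower edges are separated by the staircase, and the displayed sequence shows that no two edges on the same page interleave.
The only remaining possibility for a crossing is between two edges on the same page that leave a common box in the same direction.
Such a pair occurs only in the box of a vertex~$V$ of level~2, and it consists of an edge of~$V$ and the edge of the leaf in this box.
The leaf is on the outer side, and its edge is the longer one in each of the six cases $V=P,Q,X_0,Z_{k+1},X_i,Z_i$.
So these two edges do not cross either, which proves Theorem~\ref{thm:conj}.

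\section{Open problems}
\label{sec:open}

For unordered trees, a wide gap remains between Theorem~\ref{thm:main} and the upper bound $O(n^{1.55})$.
We were not able to decide whether $f_4(n)/n$ is bounded.

Our lower bounds rely on vertices that use all four directions, so they say nothing about the conjecture of Kano and Suzuki~\cite{KS} that $f_3(n)=n$.
It would also be interesting to know whether ordered trees of maximum degree~3 can require superlinearly many points, and to narrow the gap between the constants in Theorem~\ref{thm:ord}.

\end{document}
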